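# A sharp Nagumo theorem for equations driven by fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the viability of an arbitrary closed, time-dependent constraint for $dX\in F(t,X)\,dt+\sigma(t,X)\,dB$, where $B$ is a fractional Brownian motion with any Hurst parameter $H\in(0,1)$. The criterion is deterministic, of first order and independent of $H$. Neither uniqueness nor ellipticity is assumed. For scalar noise it suffices that $\sigma$ be Hölder continuous of order greater than $1-H$, which is below the Young and rough path threshold. We prove that $1-H$ cannot be lowered. We also identify the viability kernel of an arbitrary closed constraint.

## 1. Introduction

### Previous results

Ciotir and Răşcanu [CR] studied $dX=b(t,X)\,dt+\sigma(t,X)\,dB$ for $H>1/2$, with $b$ locally Lipschitz and $\nabla_x\sigma$ locally Hölder of order greater than $1/H-1$. They characterised viability of a family $K(t)$ by a random condition:
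$$x+h\,b(t,x)+\sigma(t,x)(B_{t+h}-B_t)+Q(h)\in K(t+h)\quad\text{for all small }h,$$
where $Q$ is Hölder and $O(h^{1+\epsilon})$, with locally uniform constants.

Deterministic criteria are known for special sets.

- Nie and Răşcanu [NR] treated spheres, balls, annuli and half-lines.
- Coutin and Marie [CM, Theorem 3.4] treated autonomous rough equations, including $H>1/4$. They obtained an equivalence for fixed *convex* sets, under regularity that ensures uniqueness. For nonconvex sets, their sufficient condition is imposed on all of $\mathbb R^d$, and their necessary condition requires compactness and zero drift.
- Tappe [T] treated submanifolds.

Without constraints, the general existence theory [D, FV] requires $\sigma\in C^\gamma$ with $\gamma>1/H-1$. León, Nualart and Tindel [LNT] go below this threshold for power-type coefficients. For upper semicontinuous set-valued drifts and $1/3<H\le1/2$, Bailleul, Brault and Coutin [BBC] prove local existence when $\gamma>1/H$.

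### What is new

- **Theorem A** gives a deterministic equivalence for all closed time-dependent constraints, all $H$, and set-valued drifts. It requires $\gamma>1/H-1$, one derivative less than the equivalences in [CR, CM]. For scalar noise, in any state dimension, it requires only $\gamma>1-H$. For example, square-root coefficients are covered for $H>1/2$, whereas Young's condition requires $H>2/3$.
- **Theorem B** shows that the exponent $1-H$ is optimal for every $H$.
- **Theorem C** determines the initial points from which a given constraint can be respected without anticipating the noise.
- **Theorem D** replaces the pathwise condition of [CR] by a pointwise $\liminf$ condition, with no rate and no uniformity.

We do not settle the endpoint $\gamma=1-H$, or the range $1-H\le\gamma\le 1/H-1$ for multidimensional noise.

The proofs use Davie's discrete estimate [D], the geodesic method of Friz and Victoir [FV], and the covering argument of classical viability theory [AC].

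## 2. Setting and results

### Drivers

Fix $T>0$ and $\alpha\in(0,1)$, and put $\nu=\lfloor1/\alpha\rfloor$. Let $G$ be the group of step-$\nu$ signatures $\operatorname{Sig}(z)$ of Lipschitz paths $z:[0,1]\to\mathbb R^k$. Its product corresponds to concatenation. Write $\pi(g)\in\mathbb R^k$ for the first level of $g$.

Each $g\in G$ is the signature of a path of minimal length $\|g\|$. The function $\|\cdot\|$ is continuous, symmetric and subadditive, and its closed balls are compact [FV, Chapter 7].

A *driver* is a path $\mathbf g:[0,T]\to G$ with $\mathbf g_0=1$ and
$$\|\mathbf g\|_\alpha:=\sup_{s<t}\frac{\|\mathbf g_{s,t}\|}{(t-s)^\alpha}<\infty,\qquad \mathbf g_{s,t}=\mathbf g_s^{-1}\mathbf g_t .$$
If $k=1$ or $\alpha>1/2$, this is just an $\alpha$-Hölder path in $\mathbb R^k$. Every driver is a uniform limit of lifts of Lipschitz paths with bounded $\|\cdot\|_\alpha$ [FV, Chapter 8].

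### Coefficients

The map $F$ on $[0,T]\times\mathbb R^d$ is upper semicontinuous. Its values are nonempty compact convex subsets of the ball of radius $M$ in $\mathbb R^d$. An example is $F=\{b\}$ with $b$ bounded and continuous.

The matrix $\sigma=(\sigma_1,\dots,\sigma_k)$ is $\beta$-Hölder in $t$, uniformly in $x$, and $\sup_t\|\sigma(t,\cdot)\|_{C_b^\gamma}<\infty$. For $\gamma=n+\kappa$ with $0<\kappa\le1$, the space $C_b^\gamma$ consists of bounded functions with $n$ bounded derivatives, the last being $\kappa$-Hölder. We assume $\beta>1-\alpha$ and one of
$$\text{(R)}\quad \gamma>1/\alpha-1,\qquad\qquad \text{(S)}\quad k=1\ \text{ and }\ \gamma>1-\alpha .$$
Unbounded coefficients, including those of [CR], are treated in Section 8.

### Solutions

For fixed $t$ and a Lipschitz path $z$, the *frozen equation* is
$$dy_r=\sigma(t,y_r)\,dz_r,\qquad y_0=x,\qquad r\in[0,1]. \tag{1}$$
It has at least one solution. For $g\in G$, choose a shortest $z$ with signature $g$ and a solution of (1), and put $\Phi_t(x,g)=y_1$. Since $|y_r-x|\le C\|g\|$,
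$$|\Phi_t(x,g)-x|\le C\|g\|,\qquad |\Phi_t(x,g)-x-\sigma(t,x)\pi(g)|\le C\|g\|^{1+\min(\gamma,1)}. \tag{2}$$

A continuous path $X$ on a compact interval is a *solution* of
$$dX\in F(t,X)\,dt+\sigma(t,X)\,d\mathbf g$$
if there is a measurable $f$, with $f_r\in F(r,X_r)$ a.e., such that
$$X_t=\Phi_s(X_s,\mathbf g_{s,t})+\int_s^tf_r\,dr+o(t-s)\quad\text{uniformly as }t-s\downarrow0. \tag{3}$$

By Lemma 1 below, this does not depend on the choices in $\Phi$. It also agrees with the usual notions:

- For Lipschitz drivers, (2) shows that (3) is the classical notion.
- Under (R), formula (5) below turns (3) into Davie's definition. For $\alpha>1/2$ this is the Young integral equation used in [CR].
- Under (S), it extends the Doss–Sussmann notion. Every limit of classical solutions along piecewise linear interpolations of the driver satisfies (3), by Lemma 3.

### Constraints

A *tube* is a closed set $\mathcal K\subset[0,T]\times\mathbb R^d$, with sections $K(t)$. A solution is *viable* if its graph lies in $\mathcal K$. The tube is *viable for* $\mathbf g$ if a viable solution on $[t,T]$ starts from every $(t,x)\in\mathcal K$. Put
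$$\Delta_{\mathbf g}(t,x,h)=\inf_{f\in F(t,x)}\operatorname{dist}\big(\Phi_t(x,\mathbf g_{t,t+h})+hf,\ K(t+h)\big).$$

A vector $(q,p)\in\mathbb R\times\mathbb R^d$ is a *proximal normal* at $(t,x)\in\mathcal K$ if, for some $c$,
$$q(s-t)+p\cdot(y-x)\le c\,(|s-t|^2+|y-x|^2)\qquad\text{for all }(s,y)\in\mathcal K .$$
Our criterion is the following.

> **(N)** For every $(t,x)\in\mathcal K$ with $t<T$ and every proximal normal $(q,p)$ at that point,
> $$\sigma(t,x)^{\mathsf T}p=0\qquad\text{and}\qquad q+\min_{f\in F(t,x)}p\cdot f\le0 .$$

### The noise

Let $B$ be a $k$-dimensional fractional Brownian motion with parameter $H\in(0,1)$. In Theorems A and C we assume
$$\beta>1-H,\qquad\text{and either}\quad\gamma>1/H-1\quad\text{or}\quad k=1,\ \gamma>1-H .$$
Fix $\alpha<H$ so close to $H$ that the preceding hypotheses hold, $[\alpha,H)$ contains no reciprocal of an integer, and
$$\eta:=\min\{1,\ \alpha(1+\min(\gamma,1))\}>H .$$
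Let $\mathbf B$ be any random driver with first level $B$. There is a canonical one if $k=1$ or $H>1/4$ [FV, Chapter 15], and lifts exist for all $H$ [NT].

A *non-anticipating solution* is a pair $(X,\mathbf B)$ on some probability space such that:

- $\mathbf B$ has the prescribed law, and $X$ is a.s. a solution driven by $\mathbf B$;
- for every $s$, the path of $X$ up to time $s$ is conditionally independent of $\mathbf B$ given $\mathbf B|_{[0,s]}$.

This is the usual compatibility condition for weak solutions [K].

### Results

**Theorem A.** For every tube $\mathcal K$, the following are equivalent.

- **(a)** Condition (N) holds.
- **(b)** For all $(t,x)\in\mathcal K$ with $t<T$, all $j$ and both signs,
$$\liminf_{h\downarrow0}\frac{\operatorname{dist}(x\pm h\sigma_j(t,x),K(t))}h=0,\qquad \liminf_{h\downarrow0}\inf_{f\in F(t,x)}\frac{\operatorname{dist}(x+hf,K(t+h))}h=0 .$$
- **(c)** $\mathcal K$ is viable for every driver.
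- **(d)** From each point of $\mathcal K$ there is a non-anticipating solution that is a.s. viable.
- **(e)** For each point of $\mathcal K$, almost surely some viable solution driven by $\mathbf B$ starts from it.
- **(f)** For each $(t,x)\in\mathcal K$ with $t<T$, the relation $\Delta_{\mathbf B}(t,x,h)=o(h)$ holds with positive outer probability.

In the setting of [CR], their contingency condition implies (f), by (2).

**Theorem B.** Let $H\in(0,1)$ and $d=k=T=1$. There is a bounded deterministic $\sigma$ with the following properties.

- It is Lipschitz in $t$ and $\gamma$-Hölder in $x$ for every $\gamma<1-H$, uniformly in the other variable.
- It is smooth with bounded derivatives on $[s,1]\times\mathbb R$ for each $s>0$.
- Almost surely, every $X:(0,1]\to\mathbb R$ that solves $dX=dt+\sigma(t,X)\,dB$ on all intervals $[s,1]$ is unbounded near $0$.

The tube $[0,1]\times\mathbb R$ satisfies (N). So Theorem A fails below $1-H$ for any notion of continuous solution that agrees with the usual one where the coefficients are smooth.

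**Theorem C.** Every tube $\mathcal K$ contains a largest tube $\mathcal K_*$ satisfying (N), possibly empty. Suppose $k=1$ or $H>1/4$, and let $\mathbf B$ be canonical. Then a non-anticipating solution that is a.s. viable in $\mathcal K$ starts from $(t,x)$ if and only if $(t,x)\in\mathcal K_*$.

The set $\mathcal K_*$ does not depend on $H$. It is an analogue of the discriminating kernel of differential games [C].

**Theorem D.** A tube $\mathcal K$ is viable for a given driver $\mathbf g$ if and only if
$$\liminf_{h\downarrow0}\Delta_{\mathbf g}(t,x,h)/h=0\qquad\text{for all }(t,x)\in\mathcal K,\ t<T .$$

## 3. The frozen equation

**Lemma 1.** There is $\theta>1$ such that, for every $L\ge1$, the following hold for all $0<h\le1$ with a constant $C=C(L)$.

1. If $z$ has length at most $Lh^\alpha$, every solution of (1) satisfies $|y_1-\Phi_t(x,\operatorname{Sig}(z))|\le Ch^\theta$.
2. If $\|g\|,\|g'\|\le Lh^\alpha$, $|t-t'|\le h$ and $|a|\le Lh$, then
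$$\big|\Phi_{t'}(\Phi_t(x,g)+a,\,g')-\Phi_t(x,gg')-a\big|\le Ch^\theta .$$
3. If $(t_n,x_n,g_n)\to(t,x,g)$ and $\|g\|\le Lh^\alpha$, then
$$\limsup_n|\Phi_{t_n}(x_n,g_n)-\Phi_t(x,g)|\le Ch^\theta.$$

*Proof.* In both cases $\gamma>1-\alpha$. Choose $\lambda\in(1-\alpha,1)$ with $\lambda\le\min(\beta,\gamma)$. Then $\sigma$ is jointly $\lambda$-Hölder.

Let $y,y'$ solve the equations frozen at $t,t'$, along the same path of length at most $Lh^\alpha$. Suppose $|t-t'|\le h$ and $y'_0-y_0=a$ with $|a|\le Lh$. Then $m=\sup_r|y'_r-y_r-a|$ satisfies
$$m\le Ch^\alpha(h^\lambda+m^\lambda).$$
If $m\le h$, then $m\le2Ch^{\alpha+\lambda}$. Otherwise $m\le(2Ch^\alpha)^{1/(1-\lambda)}$. Since $\alpha+\lambda>1$, we have $\alpha/(1-\lambda)>\alpha+\lambda$. In either case,
$$|y'_1-y_1-a|\le Ch^{\alpha+\lambda}. \tag{4}$$

*Part 1 under (S).* By Peano's theorem there is $\psi:\mathbb R\to\mathbb R^d$ with $\psi'=\sigma(t,\psi)$ and $\psi(0)=x$. The path $\psi(z_r-z_0)$ solves (1). By (4), $y_1$ is within $Ch^{\alpha+\lambda}$ of $\psi(z_1-z_0)$. The same holds for $\Phi_t(x,\operatorname{Sig}(z))$, whose defining path has the same increment. Take $\theta=\alpha+\lambda$.

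*Part 1 under (R).* We may assume $\nu-1<\gamma\le\nu$. For words $w$ in $\{1,\dots,k\}$ define $V_i=\sigma_i$ and $V_{iw}=(D_xV_w)\sigma_i$. If $z$ has length $\ell$, iterating the chain rule gives
$$y_1=x+\sum_{1\le|w|\le\nu}V_w(t,x)\operatorname{Sig}(z)^w+O(\ell^{1+\gamma}). \tag{5}$$
Indeed, the remainder consists of $\nu$-fold integrals of $V_w(t,y_r)-V_w(t,x)$ with $|w|=\nu$, and these $V_w$ are $(\gamma-\nu+1)$-Hölder. The sum depends on $z$ only through its signature. Take $\theta=\min\{\alpha+\lambda,\alpha(1+\gamma)\}$.

*Part 2.* Continue the solution defining $\Phi_t(x,g)$, still frozen at $t$, along the path used to define $\Phi_{t'}(\Phi_t(x,g)+a,g')$. Let $e$ be its endpoint. Part 1 gives $e=\Phi_t(x,gg')+O(h^\theta)$. Estimate (4) gives $\Phi_{t'}(\Phi_t(x,g)+a,g')=e+a+O(h^\theta)$.

*Part 3.* Put $e_n=g_ng^{-1}$ and $a_n=x-\Phi_{t_n}(x_n,e_n)$. Then $\|e_n\|\to0$ and $a_n\to0$. For large $n$, part 2 gives $|\Phi_t(x,g)-\Phi_{t_n}(x_n,g_n)-a_n|\le Ch^\theta$. ∎

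For a path $X$ defined on any set of times, put $D_{s,t}=X_t-\Phi_s(X_s,\mathbf g_{s,t})$. Part 2 with $a=D_{s,u}$ gives
$$|D_{s,t}-D_{s,u}-D_{u,t}|\le C_0h^\theta \tag{6}$$
whenever $s\le u\le t$, $t-s\le h\le1$ and $|D_{s,u}|\le(M+2)h$. The constant $C_0$ depends on $\mathbf g$ only through a bound for $\|\mathbf g\|_\alpha$. In particular, solutions on adjacent intervals can be concatenated.

## 4. Compactness and the proof of Theorem D

Let $0<\varepsilon\le1$. Write $F^\varepsilon(t,x)$ for the closed $\varepsilon$-neighbourhood of the convex hull of the values of $F$ at points within distance $\varepsilon$ of $(t,x)$.

An *$\varepsilon$-scheme* for $\mathbf g$ is a finite sequence $(t_i,x_i)$ with $0<t_{i+1}-t_i\le\varepsilon$ and
$$x_{i+1}=\Phi_{t_i}(x_i,\mathbf g_{t_i,t_{i+1}})+(t_{i+1}-t_i)a_i,\qquad a_i\in F^\varepsilon(t_i,x_i).$$
Let $A$ be the piecewise linear path starting at $0$ with slopes $a_i$. It is $(M+1)$-Lipschitz.

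**Lemma 2.** For each $\Lambda$ there are $h_0\in(0,1]$ and $C_1,C_2$ such that, if $\|\mathbf g\|_\alpha\le\Lambda$ and $\varepsilon\le h_0$, every $\varepsilon$-scheme satisfies
$$|D_{t_i,t_j}-(A_{t_j}-A_{t_i})|\le C_1(t_j-t_i)^\theta\qquad\text{if }0\le t_j-t_i\le h_0, \tag{7}$$
and $|x_j-x_i|\le C_2|t_j-t_i|^\alpha$ for all $i,j$.

*Proof.* Put $C_1=2C_0/(1-2^{1-\theta})$ and choose $h_0$ with $C_1h_0^{\theta-1}\le1$. Let $R_{ij}$ be the vector on the left of (7). It vanishes if $j-i\le1$. We use induction on $j-i$.

Let $h=t_j-t_i$, and let $l$ be the last index with $t_l\le t_i+h/2$. By induction, $|R_{il}|$ and $|R_{l+1,j}|$ are at most $C_1(h/2)^\theta$. Hence (6) applies to $(t_i,t_l,t_j)$. It also applies to $(t_l,t_{l+1},t_j)$. Therefore
$$|R_{ij}|\le2C_1(h/2)^\theta+2C_0h^\theta=C_1h^\theta .$$
Together with (2), this gives the Hölder bound when $t_j-t_i\le h_0$. Any other interval splits at scheme times into at most $2T/h_0+1$ such intervals. ∎

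**Lemma 3.** Let $\mathbf g^n\to\mathbf g$ uniformly, with $\sup_n\|\mathbf g^n\|_\alpha<\infty$. Let $X^n$ be viable solutions for $\mathbf g^n$, or linear interpolations of $\varepsilon_n$-schemes in $\mathcal K$ for $\mathbf g^n$ with $\varepsilon_n\to0$. Suppose their initial points tend to $(s_0,x_0)$ and their final times tend to $s_1>s_0$. Extend them by constants.

Then a subsequence converges uniformly to a viable solution for $\mathbf g$ on $[s_0,s_1]$ starting from $x_0$. Moreover, all solutions satisfy the Hölder bound of Lemma 2.

*Proof.* By (3), a solution sampled on a sufficiently fine partition is an $\varepsilon$-scheme. This proves the last assertion and reduces the first to the case of schemes.

By Lemma 2 and the Arzelà–Ascoli theorem, $(X^n,A^n)\to(X,A)$ uniformly along a subsequence. The path $A$ is Lipschitz. The graph of $X$ over $[s_0,s_1]$ lies in the closed set $\mathcal K$. By (7) and Lemma 1(3),
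$$|X_t-\Phi_s(X_s,\mathbf g_{s,t})-(A_t-A_s)|\le C(t-s)^\theta\qquad(0<t-s<h_0).$$

Let $r\in(s_0,s_1)$ be a point of differentiability of $A$, and let $\delta>0$. By upper semicontinuity, for large $n$ all slopes of $A^n$ in a fixed neighbourhood of $r$ lie in the closed $\delta$-neighbourhood of $F(r,X_r)$. That set is closed and convex, so it contains $A'(r)$. Since $\delta$ is arbitrary, (3) holds with $f=A'$. ∎

**Proof of Theorem D.** If a viable solution starts from $(t,x)$, then (3), upper semicontinuity and convexity give
$$\Delta_{\mathbf g}(t,x,h)=o(h). \tag{8}$$

Conversely, assume the $\liminf$ condition. Fix $(t_0,x_0)\in\mathcal K$ with $t_0<T$, and let $0<\varepsilon<\min(h_0,T-t_0)$. By Lemma 2, all $\varepsilon$-schemes from this point stay in a ball $\{|x|\le\rho\}$. Consider the compact set
$$Q=\{(t,x)\in\mathcal K:\ t_0\le t\le T-\varepsilon,\ |x|\le\rho\}.$$

For $(t,x)\in Q$, choose $h<\varepsilon/2$, $f\in F(t,x)$ and $x'\in K(t+h)$ such that
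$$Ch^\theta<\varepsilon h/4,\qquad |x'-\Phi_t(x,\mathbf g_{t,t+h})-hf|<\varepsilon h/4,$$
where $C$ is the constant of Lemma 1(3). By that lemma, all $(s,y)$ in a small neighbourhood of $(t,x)$ satisfy $h/2\le t+h-s\le\varepsilon$ and
$$|x'-\Phi_s(y,\mathbf g_{s,t+h})-(t+h-s)f|<\varepsilon h/2\le\varepsilon(t+h-s).$$
Take the neighbourhood to have radius at most $\varepsilon$. Then the step from $(s,y)$ to $(t+h,x')$ is admissible in an $\varepsilon$-scheme.

Finitely many such neighbourhoods cover $Q$. Hence from every point of $Q$ there is an admissible step into $\mathcal K$, of duration bounded below. After finitely many steps we obtain a scheme in $\mathcal K$ from $(t_0,x_0)$ that ends after time $T-\varepsilon$. Let $\varepsilon\to0$ and apply Lemma 3. ∎

## 5. Proof of Theorem A

We use the classical viability theorem in proximal form [CLSW, Chapter 4, Theorem 2.4]. Let $Z\subset\mathbb R^n$ be closed, and let $\Gamma$ be bounded and upper semicontinuous with nonempty compact convex values. Suppose $\min_{v\in\Gamma(z)}\zeta\cdot v\le0$ for every $z\in Z$ and every proximal normal $\zeta$ at $z$. Then $\dot z\in\Gamma(z)$ has a global solution in $Z$ from each point of $Z$.

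**Lemma 4.**

1. If (N) holds, then $\mathcal K$ is viable for every driver.
2. Suppose only that the identities $\sigma^{\mathsf T}p=0$ in (N) hold. Then for $t<T$, $x\in K(t)$ and every Lipschitz $z$, equation (1) has a solution in $K(t)$.
3. If $\mathcal K$ is viable for all linear drivers $t\mapsto tu$, $u\in\mathbb R^k$, then (N) holds.

*Proof.* Extend the coefficients constantly in time outside $[0,T]$, and put $Z=\mathcal K\cup([T,\infty)\times\mathbb R^d)$. At times $t\ge T$, proximal normals to $Z$ have the form $(q,0)$ with $q\le0$.

For part 1, apply the classical theorem with $\Gamma=\{1\}\times(F+\sigma u)$. This gives viability for linear drivers, and hence for piecewise linear ones. Lemma 3 extends it to Lipschitz drivers and then to all drivers.

For part 2, use $\Gamma=\{(0,\sigma u)\}$. This proves the claim for piecewise linear $z$. The piecewise linear interpolants of a Lipschitz path have bounded derivatives converging in $L^1$, so the general case follows by Arzelà–Ascoli.

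For part 3, (8) and (2) give $f_h\in F(t,x)$ with
$$x+h(\sigma(t,x)u+f_h)+o(h)\in K(t+h).$$
Every proximal normal therefore satisfies $q+p\cdot\sigma(t,x)u+\min_{f\in F(t,x)}p\cdot f\le0$. As $u$ is arbitrary, (N) follows. ∎

**(a)⇒(c).** This is Lemma 4(1).

**(c)⇒(d).** Give drivers the uniform topology. The sets $\{\|\mathbf g\|_\alpha\le m\}$ are compact. For a fixed interval $[s,s']$, consider the triples $(x,\mathbf g,X)$ in which $X$ is a viable solution on $[s,s']$ from $(s,x)$. By Lemma 3 they form a $\sigma$-compact set. By (c) and the Borel selection theorem for $\sigma$-compact sets, we can choose $X$ as a Borel function of $x\in K(s)$ and $\mathbf g$.

Fix $(t,x)\in\mathcal K$ with $t<T$. Put $\delta_n=(T-t)/n$ and $t_j=t+j\delta_n$, and define the delayed driver $\mathbf B^n_s=\mathbf B_{(s-\delta_n)^+}$. Construct $X^n$ from $(t,x)$ successively on the intervals $[t_j,t_{j+1}]$, by applying the selection to $X^n_{t_j}$ and to $\mathbf B^n$ stopped at $t_{j+1}$.

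This stopped driver depends only on $\mathbf B|_{[0,t_j]}$. Thus $X^n$ is a viable solution for $\mathbf B^n$ and is adapted to $\mathbf B$.

Since $\|\mathbf B^n\|_\alpha\le\|\mathbf B\|_\alpha$, the Hölder bound makes the laws of $(X^n,\mathbf B,\|\mathbf B\|_\alpha)$ tight. Take a convergent subsequence and a Skorokhod representation. On that space, almost surely, the delayed drivers converge uniformly with bounded Hölder norms. By Lemma 3, the limit $(X,\mathbf B)$ is a.s. a viable solution.

It remains to check non-anticipation. Let $\varphi$ be a bounded continuous function of the path on $[t,s]$. Let $\psi$ be a bounded Borel function of the driver, and put $\psi_s(\mathbf B)=E[\psi(\mathbf B)\mid\mathbf B|_{[0,s]}]$. Adaptedness gives
$$E\big[\varphi(X^n)\,(\psi-\psi_s)(\mathbf B)\big]=0 .$$
The law of $\mathbf B$ does not depend on $n$, and $\psi-\psi_s$ can be approximated in $L^1$ of that law by bounded continuous functions. So the identity passes to the limit. This is the required conditional independence.

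**(d)⇒(e).** By Lemma 3, the drivers admitting a viable solution from a given point form a $\sigma$-compact set. By (d), it has full measure under the law of $\mathbf B$.

**(e)⇒(f).** This follows from (8).

**(f)⇒(b).** Fix $(t,x)\in\mathcal K$ with $t<T$. For a sample path as in (f), there are $f_h\in F(t,x)$ and points
$$x_h=\Phi_t(x,\mathbf B_{t,t+h})+a_h\in K(t+h),\qquad a_h=hf_h+o(h). \tag{9}$$

*Step 1: the noise is tangent.* By (2),
$$x_h-x=\sigma(t,x)(B_{t+h}-B_t)+O(h^\eta),\qquad |x_h-x|^2=O(h^\eta).$$
Let $(q,p)$ be a proximal normal at $(t,x)$ and put $\xi=\sigma(t,x)^{\mathsf T}p$. The normal inequality gives $\xi\cdot(B_{t+h}-B_t)\le Ch^\eta$ for small $h$.

If $\xi\ne0$, the law of the iterated logarithm [A] gives
$$\limsup_{h\downarrow0}h^{-H}\,\xi\cdot(B_{t+h}-B_t)=+\infty\quad\text{a.s.}$$
Since $\eta>H$, this contradicts (f). Hence $\xi=0$.

This holds at every point with $t<T$, so Lemma 4(2) applies. Taking $z_r=\pm re_j$ gives the first condition in (b).

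*Step 2: undoing the noise.* Fix one sample path satisfying (9). For small $h$, put $g=\mathbf B_{t,t+h}$ and let $z$ be a shortest path with signature $g^{-1}$. By Lemma 4(2), the equation frozen at time $t+h$ has a solution along $z$ that starts at $x_h$ and stays in $K(t+h)$. By Lemma 1(1) and (2), its endpoint is
$$\Phi_{t+h}(x_h,g^{-1})+O(h^\theta)=\Phi_t(x,1)+a_h+O(h^\theta)=x+hf_h+o(h).$$
This proves the second condition in (b).

**(b)⇒(a).** Insert the points supplied by (b) into the normal inequality, divide by $h$, and let $h\downarrow0$ along the corresponding sequences. This gives $\pm p\cdot\sigma_j(t,x)\le0$ and $q+\min_{f\in F(t,x)}p\cdot f\le0$. ∎

## 6. Proof of Theorem C

Let $\mathcal K_*$ be the closure of the union of all subtubes of $\mathcal K$ satisfying (N). By Lemmas 4(1) and 3, it is viable for every driver. By Lemma 4(3), it satisfies (N). Theorem A applied to $\mathcal K_*$ proves the "if" part.

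For the converse, let $\mathcal D$ be the space of smooth $\mathbb R^k$-valued paths vanishing near $0$. Let $\mathcal C$ be the Polish space obtained by closing the lifts of smooth paths in the $\alpha$-Hölder rough path metric. We use three standard facts.

- **(G1)** The Cameron–Martin space $\mathcal H$ of $B$ is the image of $L^2$ under fractional integration of order $H+1/2$, with an equivalent norm [DU]. Consequently $\mathcal D$ is a dense subspace of $\mathcal H$, and $\|\phi\|_{\mathcal H}\le C\|\phi''\|_{L^2}$ on $\mathcal D$.
- **(G2)** The canonical lift has full support in $\mathcal C$. For $\phi\in\mathcal D$, the lift of $B+\phi$ is a.s. $T_\phi\mathbf B$, where the translation $T_\phi$ is a homeomorphism of $\mathcal C$ [FV, Chapters 9 and 15]. For $k=1$ or $H>1/2$, this reduces to the Gaussian support theorem and ordinary translation.
- **(G3)** An event that is invariant, up to null sets, under shifts by a dense subspace of $\mathcal H$ has probability $0$ or $1$ [Bo, Theorem 2.5.2].

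**Lemma 5.** Let $t<T$, and let $E$ be an event of positive probability determined by $B|_{[0,t]}$. Given $E$, the path $\mathbf B'=(\mathbf B_{t,t+r})_{0\le r\le T-t}$ has full support in $\mathcal C$.

*Proof.* Let $\Sigma$ be its conditional support. For $\phi\in\mathcal D$, shift $B$ by $\phi(\cdot-t)$, extended by zero on $[0,t]$. This shift preserves $E$, preserves null sets by (G1), and sends $\mathbf B'$ to $T_\phi\mathbf B'$. Hence $T_\phi\Sigma=\Sigma$.

Unconditionally, $\mathbf B'$ is the canonical lift of a fractional Brownian motion, and $P(\mathbf B'\in\Sigma)\ge P(E)>0$. By (G3) this probability is $1$. By (G2), $\Sigma=\mathcal C$. ∎

Now let $(X,\mathbf B)$ be a non-anticipating, a.s. viable solution from $(t_0,x_0)$. Put
$$\mathcal S=\overline{\{(t,y):\ t_0\le t\le T,\ y\in\operatorname{supp}\operatorname{Law}(X_t)\}}\subset\mathcal K .$$
This tube contains $(t_0,x_0)$. By continuity, it a.s. contains the graph of $X$.

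Fix $t\in[t_0,T)$, $y\in\operatorname{supp}\operatorname{Law}(X_t)$ and $u\in\mathbb R^k$. Let $A_n=\{|X_t-y|<1/n\}$. Let $U_n$ be the event that $\mathbf B'$ is within $1/n$, in $\mathcal C$, of the lift of $r\mapsto ru$.

By non-anticipation, $\rho_n=P(A_n\mid\mathbf B)$ is a function of $B|_{[0,t]}$, and $P(\rho_n>0)>0$. Lemma 5 with $E=\{\rho_n>0\}$ gives
$$P(A_n\cap U_n)=E[\rho_n\mathbf 1_{U_n}]>0 .$$
Choose a sample point in each $A_n\cap U_n$ at which $X$ is a solution with graph in $\mathcal S$. Lemma 3 then yields a solution in $\mathcal S$ from $(t,y)$ for the linear driver with slope $u$.

A second application of Lemma 3 extends this to all points of $\mathcal S$. By Lemma 4(3), $\mathcal S$ satisfies (N). Hence $(t_0,x_0)\in\mathcal S\subset\mathcal K_*$. ∎

## 7. Proof of Theorem B

We take $\sigma$ to have closely spaced zeros. The drift lets the solution cross them only upwards, while the noise carries it rapidly from one zero to the next.

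**The coefficient.** The variables
$$\zeta_j=\int_{2j}^{2j+1}(B_{r+1}-B_r)\,dr,\qquad j\ge0,$$
form a stationary Gaussian sequence whose covariances tend to zero. The sequence is therefore mixing. Since $B$ has full support, $p:=P(\zeta_0>1,\ \zeta_1<-1)>0$.

For $n\ge1$, let $I_n=[2^{-n},2^{1-n}]$ and let $J_n$ be its middle third. Choose a smooth $\chi_n$ with values in $[0,1]$, supported in the interior of $I_n$ and equal to $1$ on $J_n$. Put
$$\delta_n=p|J_n|/8,\qquad\Lambda_n=2\log(2/\delta_n).$$
For $\varepsilon_n\in(0,1/2]$, to be chosen below, put
$$\tau_n=\delta_n\varepsilon_n,\qquad a_n=\Lambda_n\delta_n^{-H}\varepsilon_n^{1-H},\qquad \sigma(t,x)=\sum_na_n\chi_n(t)\sin(x/\varepsilon_n).$$

Define
$$\xi_n(s)=\tau_n^{-1-H}\int_s^{s+\tau_n}(B_{r+\tau_n}-B_r)\,dr .$$
Divide $J_n$ into consecutive intervals $[s,s+4\tau_n]$, discarding a remainder. Call such an interval *good* if $\xi_n(s)>1$ and $\xi_n(s+2\tau_n)<-1$.

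The sequence $(\xi_n(s+2j\tau_n))_j$ has the law of $(\zeta_j)_j$. By the ergodic theorem, the proportion of good intervals tends to $p$ in probability as $\varepsilon_n\to0$ with $n$ fixed. Note that $p|J_n|/(4\tau_n)=2/\varepsilon_n$. We can therefore choose $\varepsilon_n$ so small that:

1. with probability at least $1-2^{-n}$, there are at least $1/\varepsilon_n$ good intervals in $J_n$;
2. $a_n(1+\|\chi_n'\|_\infty)\le2^{-n}$;
3. $\Lambda_n\delta_n^{-H}\varepsilon_n^{1/n}\le1$.

By condition 2, $\sigma$ is bounded and Lipschitz in $t$. The $\gamma$-Hölder seminorm in $x$ of the $n$th summand is at most $2a_n\varepsilon_n^{-\gamma}$. For each $\gamma<1-H$ this is bounded in $n$, by condition 3. The summands have disjoint time supports, so $\sigma$ has the stated regularity.

**Zeros are crossed only upwards.** Let $X$ be a solution on $I_n$, and drop the index $n$. Each level $\ell\in\pi\varepsilon\mathbb Z$ is an equilibrium of the frozen equation, whose solutions are unique. If $X_s\ge\ell$, then (3) gives
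$$X_t\ge\ell+(t-s)+o(t-s)>\ell$$
for small $t-s>0$, uniformly in $s$. By iteration, $X_t>\ell$ for all later $t\in I_n$.

Thus $m(t)=\lfloor X_t/(\pi\varepsilon)\rfloor$ is nondecreasing on $I_n$. If it is constant on an interval, then $X$ avoids the zeros there, except possibly at the left endpoint.

**Each good interval forces a crossing.** Suppose $m(t)$ equals a constant $m$ on $[s,s+2\tau]\subset J_n$. On $(m\pi\varepsilon,(m+1)\pi\varepsilon)$ define
$$u(x)=\log\tan\frac{x/\varepsilon-m\pi}{2}.$$
Then $u'=\varepsilon^{-1}\cosh u$ and $u'\sigma=c$, where $c=(-1)^ma/\varepsilon$. In the coordinate $u$, the frozen flow is therefore translation by $c$ times the increment of the driver.

By (3), $W_t=u(X_t)-cB_t$ is continuously differentiable on $(s,s+2\tau]$, and $W'=\varepsilon^{-1}\cosh(W+cB)$. Hence
$$(e^W)'\ge \frac{e^{-cB}}{2\varepsilon},\qquad(-e^{-W})'\ge \frac{e^{cB}}{2\varepsilon}.$$
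Integrating on the two halves of the interval gives
$$e^{W_{s+\tau}}\ge\frac1{2\varepsilon}\int_s^{s+\tau}e^{-cB_r}\,dr,\qquad e^{-W_{s+\tau}}\ge\frac1{2\varepsilon}\int_{s+\tau}^{s+2\tau}e^{cB_r}\,dr .$$
Multiply these inequalities and apply Jensen's inequality:
$$1\ge\Big(\frac\tau{2\varepsilon}\Big)^2\exp\big(c\tau^H\xi(s)\big)=\exp\big(\Lambda[(-1)^m\xi(s)-1]\big).$$
So $(-1)^m\xi(s)\le1$.

If $m(t)$ were constant on a good interval, the first half would exclude even $m$ and the second half would exclude odd $m$. Hence $m(t)$ increases across every good interval.

**Conclusion.** By condition 1 and Borel–Cantelli, almost surely the following holds for all large $n$: every solution increases across $I_n$ by at least $\pi\varepsilon_n(1/\varepsilon_n-1)>1$. Therefore $X_{2^{-n}}\to-\infty$. ∎

## 8. Complements

### Unbounded coefficients

Suppose the hypotheses hold only locally in $x$. The implications (e)⇒(f)⇒(b)⇒(a) remain valid. Their proofs are local, and Lemma 4(2) can be applied to a cut-off of $\sigma$.

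Conversely, assume (N) and fix $R$. Make three changes:

- multiply $\sigma$ by a smooth cut-off equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge R+1$;
- for $|x|\ge R+1$, replace $F$ by a large closed ball centred at $0$;
- add $[0,T]\times\{|x|\ge R+1\}$ to $\mathcal K$.

The new data satisfy the standing hypotheses and (N). This gives a viable solution of the original problem until $|X|$ reaches $R$.

Under the hypotheses of [CR], the solution is unique, adapted and global [NuR]. Letting $R\to\infty$ shows that, under exactly those hypotheses, (N) is necessary and sufficient for viability of a tube.

### Closedness in time

The statement in [CR] asks only that each $K(t)$ be closed, but some closedness in time is needed. Take $b=\sigma=0$, with $K(t)=\{0\}$ for $t<T/2$ and $K(t)=\{1\}$ otherwise. This family satisfies every local contingency condition and is not viable.

### Solutions adapted to $B$ need not exist

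The following example, in the spirit of Tsirelson's equation, shows that (d) cannot be strengthened to adaptedness to $B$.

Let $k=T=1$ and $\chi(y)=\max(-1,\min(y,1))$. For $(y,z)\in\mathbb R\times\mathbb C$, take $\sigma=(1,0)$ and $\mathcal K=\{|z|=t^4\}$. On $\mathcal K$ put
$$b(t,y,z)=\big(0,\ (4t^{-1}+i\chi(y)t^{-3})z\big),$$
with $b=0$ at $t=0$. This function is bounded and continuous, and we extend it by Tietze's theorem. For every driver, viable solutions exist from positive times by explicit integration, and from time $0$ by Lemma 3. So (c) holds.

A viable solution from the origin has $Y=B$ and
$$Z_1=s^{-4}Z_s\exp\Big(i\int_s^1\chi(B_r)r^{-3}\,dr\Big)\qquad(0<s<1).$$
Suppose it is adapted to $B$, and write $Z_1=U(B)$, where $|U|=1$. Choose $\phi\in C_c^\infty(1/2,1)$ with $\int\phi(r)r^{-3}\,dr=\pi$, and put $\phi_n(r)=n^{-2}\phi(nr)$.

Take $s=1/(2n)$ and use the Cameron–Martin theorem. For large $n$ we get $U(B+\phi_n)=-U(B)$ a.s. on the event $\{\sup_{r\le1/n}|B_r|\le1/2\}$. The probability of this event tends to $1$.

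On the other hand, $\|\phi_n\|_{\mathcal H}\to0$ by (G1), so the law of $B+\phi_n$ tends to that of $B$ in total variation. Approximating $U$ in $L^1$ by bounded continuous functions gives $E|U(B+\phi_n)-U(B)|\to0$. This is a contradiction.

### Non-anticipation is essential in Theorem C

With $k=T=1$ and the same $\chi$, consider
$$dY=dB,\qquad dW=\chi(Y)\,dt,\qquad dZ\in[-1,1]\,dt,\qquad\mathcal K=\{|z|=t,\ zw\ge t-1\}.$$
For every driver there is a viable solution from the origin: take $Z_t=\pm t$, with the sign of $W_1$.

Nevertheless the origin is not in $\mathcal K_*$. If it were, the zero driver would lead to a point $(t,y,w,z)=(1/2,0,0,\pm1/2)$ of $\mathcal K_*$. From there, the driver with slope $\mp1$ forces $Z_1W_1=-1/8$, which violates the constraint.

## References

- [A] M. Arcones, On the law of the iterated logarithm for Gaussian processes, *J. Theoret. Probab.* 8 (1995).
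- [AC] J.-P. Aubin, A. Cellina, *Differential Inclusions*, Springer, 1984.
- [BBC] I. Bailleul, A. Brault, L. Coutin, Young and rough differential inclusions, *Rev. Mat. Iberoam.* 37 (2021).
- [Bo] V. Bogachev, *Gaussian Measures*, AMS, 1998.
- [C] P. Cardaliaguet, A differential game with two players and one target, *SIAM J. Control Optim.* 34 (1996).
- [CLSW] F. Clarke, Yu. Ledyaev, R. Stern, P. Wolenski, *Nonsmooth Analysis and Control Theory*, Springer, 1998.
- [CM] L. Coutin, N. Marie, Invariance for rough differential equations, arXiv:1601.03535.
- [CR] I. Ciotir, A. Răşcanu, Viability for differential equations driven by fractional Brownian motion, arXiv:0808.3997.
- [D] A. M. Davie, Differential equations driven by rough paths: an approach via discrete approximation, *Appl. Math. Res. Express* (2007).
- [DU] L. Decreusefond, A. S. Üstünel, Stochastic analysis of the fractional Brownian motion, *Potential Anal.* 10 (1999).
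- [FV] P. Friz, N. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge University Press, 2010.
- [K] T. Kurtz, Weak and strong solutions of general stochastic models, *Electron. Commun. Probab.* 19 (2014).
- [LNT] J. León, D. Nualart, S. Tindel, Young differential equations with power type nonlinearities, arXiv:1606.02258.
- [NR] T. Nie, A. Răşcanu, Direct and inverse images for fractional stochastic tangent sets and applications, arXiv:1005.4513.
- [NT] D. Nualart, S. Tindel, A construction of the rough path above fractional Brownian motion using Volterra's representation, *Ann. Probab.* 39 (2011).
- [NuR] D. Nualart, A. Răşcanu, Differential equations driven by fractional Brownian motion, *Collect. Math.* 53 (2002).
- [T] S. Tappe, Invariant submanifolds for solutions to rough differential equations, arXiv:2403.10121.
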